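\documentclass[11pt, oneside]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{parskip}
\usepackage{enumitem}
\usepackage[left=1in,right=1in,top=1in,bottom=1in]{geometry}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{question}[theorem]{Question}

\newcommand{\ind}[1]{\langle #1\rangle}
\newcommand{\cC}{\mathcal C}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}

\title{Perfect orders and recolorability of blowups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph $G$ is \emph{recolorable} if, for each $k>\chi(G)$, any two proper $k$-colorings of $G$ can be transformed into each other by changing one vertex at a time. A \emph{blowup} of $G$ arises by substituting nonempty cliques for its vertices. Huang, Ma and Zhang asked which graphs have only recolorable blowups. They proved that such graphs are fractionally co-strongly perfect, and they settled the case of cycles.

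We prove two general theorems in the opposite direction. The main one states that all blowups of $G$ are recolorable whenever the complement of $G$ has a perfect order that avoids one ordered configuration on six vertices. It applies to all cocomparability graphs and all HHD-free graphs. It also solves the problem for bull-free perfect graphs: all blowups of such a graph are recolorable if and only if it is fractionally co-strongly perfect, and this happens exactly when it has no hole of length at least five. In particular, a bipartite graph has only recolorable blowups if and only if it is chordal bipartite. The second theorem states that all blowups of the complement of a Meyniel graph are recolorable. The problem for arbitrary graphs remains open.
\end{abstract}

\section{Introduction}

Let $R_k(G)$ be the graph on the proper $k$-colorings of a graph $G$ in which two colorings are adjacent if they disagree at a single vertex. We call $G$ \emph{recolorable} if $R_k(G)$ is connected whenever $k>\chi(G)$. Deciding which graphs have this property is one of the basic problems of graph recoloring.

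Perfection is not enough. The cycle $C_6$ is not recolorable, and Feghali and Fiala~\cite{FF} found weakly chordal graphs that are not recolorable either; see also Merkel~\cite{Mer}. Positive results are known for chordal and chordal bipartite graphs~\cite{BJLPP}, for cographs and distance-hereditary graphs~\cite{BB}, for co-chordal graphs~\cite{FF}, and for the OAT graphs of Biedl, Lubiw and Merkel~\cite{BLM}. These results rest on reductions, such as deleting a simplicial or dominated vertex, that are available throughout the class in question.

Belavadi, Cameron and Sintiari~\cite{BCS} brought blowups into the subject. A \emph{blowup} of $G$ is obtained by substituting a nonempty clique for each vertex. They showed that a hereditary class consists of recolorable graphs as soon as the blowups of its prime members are recolorable. Huang, Ma and Zhang~\cite{HMZ} then showed that the blowups cannot be dispensed with: for instance, $C_9$ and all its induced subgraphs are recolorable, but one of its blowups is not. They ended their paper with the following problem.

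\begin{problem}[\cite{HMZ}]\label{prob}
For which graphs $G$ are all blowups of $G$ recolorable?
\end{problem}

They also found a necessary condition. A graph is \emph{fractionally co-strongly perfect}~\cite{CRZ} if each of its nonempty induced subgraphs has nonnegative vertex weights under which every maximal independent set has weight exactly $1$.

\begin{theorem}[\cite{HMZ}]\label{thm:HMZ}
A graph all of whose blowups are recolorable is fractionally co-strongly perfect.
\end{theorem}

Theorem~\ref{thm:HMZ} is proved by constructing frozen colorings. A converse is harder, since a component of $R_k(G)$ can be cut off from the optimal colorings even though no vertex stays frozen in it. This happens already in $R_3(C_8)$. The positive result of~\cite{HMZ} concerns $C_7$ and is obtained by a case analysis. In this paper we prove the converse for large classes of perfect graphs.

A rich source of fractionally co-strongly perfect graphs is given by the complements of the perfectly orderable graphs of Chv\'atal~\cite{Chv}. Written in terms of $G$, a linear order $<$ on $V(G)$ is a \emph{perfect order of the complement} $\overline G$ if it satisfies the following condition.
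\begin{enumerate}[label=\textup{(T\arabic*)}]
\item\label{T1} No induced path $u_0u_1u_2u_3$ of $G$ has both $u_2<u_0$ and $u_1<u_3$.
\end{enumerate}
The \emph{bull} is a triangle with pendant edges at two of its vertices. The \emph{long bull} is obtained by subdividing one pendant edge. We label it so that it has vertices $a,y,z,e,x,p$ and edges
\[
 ay,\quad ax,\quad xy,\quad az,\quad xe,\quad ep .
\]
We call the order $<$ \emph{tame} if it satisfies \ref{T1} and also the following condition.
\begin{enumerate}[label=\textup{(T\arabic*)},start=2]
\item\label{T2} No induced long bull of $G$ has both $a<y<z<x<p$ and $y<e<x$.
\end{enumerate}
Our main result is the following.

\begin{theorem}\label{thm:main}
If $G$ has a tame order, then every blowup of $G$ is recolorable.
\end{theorem}

A \emph{hole} is an induced cycle of length at least four, and it is \emph{long} if its length is at least five. A graph is \emph{HHD-free} if it has no long hole and no induced house or domino.

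\begin{corollary}\label{cor:classes}
Every blowup of $G$ is recolorable in each of the following cases.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $G$ is a cocomparability graph.
\item $G$ is HHD-free.
\item $\overline G$ is perfectly orderable and $G$ has no induced long bull. The latter holds, for example, if $G$ is bull-free or $P_5$-free.
\end{enumerate}
\end{corollary}

Chordal graphs, co-chordal graphs, cographs and distance-hereditary graphs are all covered by Corollary~\ref{cor:classes}. For these four classes the earlier papers also bound the diameter of $R_k(G)$, whereas our results concern connectivity only.

Combining Theorem~\ref{thm:main} with known structure theory, we solve Problem~\ref{prob} for bull-free perfect graphs. In this class the necessary condition of Huang, Ma and Zhang turns out to be sufficient.

\begin{theorem}\label{thm:bull}
For a bull-free perfect graph $G$, the following are equivalent.
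\begin{enumerate}[label=\textup{(\roman*)}]
\item Every blowup of $G$ is recolorable.
\item $G$ is fractionally co-strongly perfect.
\item $G$ has no long hole.
\item $\overline G$ is perfectly orderable.
\end{enumerate}
In particular, every blowup of a bipartite graph $G$ is recolorable if and only if $G$ is chordal bipartite.
\end{theorem}

The weakly chordal examples of~\cite{FF} show that (iii) does not imply (i) once bulls are allowed.

The other classical family of strongly perfect graphs consists of the \emph{Meyniel graphs}, in which every odd cycle of length at least five has at least two chords. We treat their complements by a separate, short argument.

\begin{theorem}\label{thm:meyniel}
If $\overline G$ is a Meyniel graph, then every blowup of $G$ is recolorable.
\end{theorem}

The proof of Theorem~\ref{thm:main} does not reduce the graph. We compare an arbitrary $k$-coloring with a fixed coloring that uses fewer colors, reading both from the largest vertex downwards. Along the way we record \emph{requests}, which are vertices that would benefit from a change of color. A request may be spoiled by a smaller vertex, but an exchange lemma lets us pass it on when this happens. If all $k$ colors are in use, then some request survives to the end and can be carried out in one step, and this decreases a lexicographic potential. For cocomparability graphs the argument is a relative of the alternating paths in Fulkerson's proof of Dilworth's theorem~\cite{Ful}.

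Section~\ref{sec:prelim} introduces closed sets, and Section~\ref{sec:exchange} proves the exchange lemma. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}, its consequences in Section~\ref{sec:cons}, and Theorem~\ref{thm:meyniel} in Section~\ref{sec:meyniel}. Section~\ref{sec:concl} describes what is left open.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple, and colorings are proper. The empty set counts as a clique. The first lemma is a standard reduction; the same argument appears in~\cite[Section~6]{HMZ}, and its last step is the renaming lemma of~\cite{BB}.

\begin{lemma}\label{lem:unused}
Let $\mathcal G$ be a hereditary class. Suppose that for every $G\in\mathcal G$ and every $k>\chi(G)$, each component of $R_k(G)$ contains a coloring that leaves some color unused. Then every graph in $\mathcal G$ is recolorable.
\end{lemma}

\begin{proof}
We use induction on $|V(G)|$. Let $G\in\mathcal G$ be nonempty, let $k>\chi(G)$, and fix an optimal coloring $\beta$ and one of its classes $I$. From any $k$-coloring we can reach a coloring that omits some color $c$. We then give $c$ to the vertices of $I$, one by one. As $k-1>\chi(G-I)$, induction allows us to recolor $G-I$, without using $c$, until the color classes are exactly those of $\beta$. Some color is now unused, and any class can be moved to an unused color. By such moves we can rename the classes arbitrarily, and so we reach $\beta$.
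\end{proof}

For the rest of this section and in Section~\ref{sec:exchange}, $G$ is a graph with an order $<$ satisfying \ref{T1}. For a vertex $v$, put
\[
 U_v=\{u: u\le v\},\qquad M(v)=\{u<v: uv\notin E(G)\}.
\]
A set $X\subseteq V(G)$ is \emph{closed} if it has the following property:
\begin{equation}\label{eq:closed}
 \text{if $b,d\in X$ are adjacent and $a\in M(b)$ is adjacent to $d$, then $a\in X$.}
\end{equation}
For a set $X$, let $\ind X$ be the function on the cliques $S$ of $G$ defined by
\[
 \ind X(S)=\begin{cases}1,&S\cap X\ne\emptyset,\\0,&S\cap X=\emptyset.\end{cases}
\]

\begin{lemma}\label{lem:closed}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item Initial segments of the order, the sets $M(v)$, and intersections of closed sets are closed.
\item Let $X$ be a closed set with largest vertex $y$, and write $X^-=X\setminus\{y\}$ and $M=M(y)$. Then $X^-\cup M$ is closed, and
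\[
 \ind{X^-}-\ind{X\cap M}=\ind{X^-\cup M}-\ind M .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Only the sets $M(v)$ need an argument. Let $b,d\in M(v)$ be adjacent, and let $a\in M(b)$ be adjacent to $d$. Then $a<v$. If $a$ were adjacent to $v$, then $bdav$ would be an induced path with $a<b$ and $d<v$, contrary to \ref{T1}.

(ii) By \eqref{eq:closed} with $b=y$, no edge joins $M\setminus X$ to $X^-\setminus M$. Hence every edge inside $X^-\cup M$ lies inside one of the closed sets $X^-$ and $M$, and so their union is closed. For the same reason, a clique that avoids $X\cap M$ meets at most one of $X^-$ and $M$. The identity follows for such cliques, and it is trivial for cliques that meet $X\cap M$.
\end{proof}

\begin{lemma}\label{lem:component}
Let $X$ be a closed set with largest vertex $z$, and let $T$ be the vertex set of the component of $G[X]$ containing $z$. Then no vertex of $M(z)\setminus X$ has a neighbor in $T$.
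\end{lemma}

\begin{proof}
Suppose that $e\in M(z)\setminus X$ has a neighbor in $T$. Take a shortest path $u_0u_1\cdots u_m$ in $G[X]$ from $u_0=z$ to a neighbor of $e$, and put $u_{m+1}=e$. Then $m\ge1$, and $u_0u_1\cdots u_{m+1}$ is an induced path. We have $u_2<u_0$, and by \ref{T1} the inequality $u_{i+2}<u_i$ implies $u_{i+3}<u_{i+1}$. Hence $e<u_{m-1}$, that is, $e\in M(u_{m-1})$. Now \eqref{eq:closed} with $b=u_{m-1}$ and $d=u_m$ gives $e\in X$, a contradiction.
\end{proof}

\section{An exchange lemma}\label{sec:exchange}

For an initial segment $U$ of the order, let $\cC(U)$ be the set of all functions on the cliques of $G[U]$ that can be written as a finite, possibly empty, sum
\begin{equation}\label{eq:cone}
 \sum_{j}\bigl(\ind{Q_j}-\ind{P_j}\bigr),\qquad\text{where $P_j\subseteq Q_j\subseteq U$ are closed.}
\end{equation}
These functions are nonnegative, and $\cC(U)$ is closed under addition.

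Fix a vertex $y$ and write $U=U_y$ and $M=M(y)$. For $X\subseteq U$, put $X^-=X\setminus\{y\}$. If $F$ is a function on the cliques of $G[U]$, let $F^-$ be its restriction to the cliques of $G[U^-]$. For a closed set $X$ with $y\in X\subseteq U$, define the \emph{loss} of $X$ to be the following function on the cliques of $G[U^-]$:
\begin{equation}\label{eq:loss}
 \lambda(X)=\ind{X^-}-\ind{X\cap M}=\ind{X^-\cup M}-\ind M .
\end{equation}
The two expressions agree by Lemma~\ref{lem:closed}(ii). The second shows that $\lambda(X)$ depends only on $X\setminus M$.

Families of sets are indexed, so equal sets may be distinct members. For a family $\cX$, let $\cX_y$ consist of the members that contain $y$.

\begin{lemma}\label{lem:exchange}
Let $\cX$ and $\cY$ be finite families of closed subsets of $U$ such that
\[
 F=\sum_{X\in\cX}\ind X-\sum_{Y\in\cY}\ind Y\in\cC(U).
\]
Let $\pi_0$ be an injection from a subfamily of $\cY_y$ to $\cX_y$ such that $\pi_0(Y)\setminus M=Y\setminus M$ for every $Y$ in its domain. Then $\pi_0$ extends to an injection $\pi:\cY_y\to\cX_y$ such that, for every subfamily $\cY'\subseteq\cY_y$,
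\begin{equation}\label{eq:exchange}
 F^-+\sum_{Y\in\cY'}\bigl(\lambda(Y)-\lambda(\pi(Y))\bigr)\in\cC(U^-).
\end{equation}
\end{lemma}

\begin{proof}
Write $F$ in the form \eqref{eq:cone}. Let $\mathcal L$ consist of $\cX$ and the sets $P_j$, and let $\mathcal R$ consist of $\cY$ and the sets $Q_j$. Then
\begin{equation}\label{eq:balanced}
 \sum_{X\in\mathcal L}\ind X=\sum_{X\in\mathcal R}\ind X .
\end{equation}

\textbf{Step 1: The sets $X\setminus M$ form the same multiset for $X\in\mathcal L_y$ as for $X\in\mathcal R_y$.}

Let $Z$ be any set of neighbors of $y$ in $U$. As in Chv\'atal's greedy argument~\cite{Chv}, go through $Z$ in increasing order and select a vertex whenever it is adjacent to all vertices selected before. The selected set $S$ is a clique, and so is $S\cup\{y\}$. Moreover, for each $b\in Z\setminus S$ there is a vertex $a\in S\cap M(b)$. If a closed set contains $y$ and $b$, then it contains $a$, by \eqref{eq:closed} with $d=y$. Thus a closed set containing $y$ meets $Z$ if and only if it meets $S$. Consequently, for every closed set $X$,
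\[
 \ind X(S\cup\{y\})-\ind X(S)=
 \begin{cases}1,&\text{if $y\in X$ and $X\cap Z=\emptyset$,}\\0,&\text{otherwise.}\end{cases}
\]
By \eqref{eq:balanced}, the families $\mathcal L_y$ and $\mathcal R_y$ have equally many members disjoint from $Z$. This holds for every $Z$. By inclusion--exclusion, they have equally many members with any prescribed intersection with the neighborhood of $y$. This is the assertion of Step~1.

\medskip
\textbf{Step 2: Constructing $\pi$.}

By Step~1, $\pi_0$ extends to a bijection $\mu:\mathcal R_y\to\mathcal L_y$ with $\mu(X)\setminus M=X\setminus M$ for all $X$. In particular, $\lambda(\mu(X))=\lambda(X)$.

Start with $Y\in\cY_y$ and apply $\mu$. If the image is one of the members $P_j$, then $y\in Q_j$, and we continue by applying $\mu$ to $Q_j$. Since $\mu$ is injective and we started in $\cY$, no index $j$ occurs twice. So the process stops at a member of $\cX_y$, which we call $\pi(Y)$. Let $J(Y)$ be the set of indices visited. Injectivity of $\mu$ also shows that $\pi$ is injective and that the sets $J(Y)$ are pairwise disjoint. Clearly $\pi$ extends $\pi_0$.

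As $\mu$ preserves losses, the sum along the process telescopes:
\[
 \lambda(\pi(Y))-\lambda(Y)=\sum_{j\in J(Y)}\bigl(\lambda(Q_j)-\lambda(P_j)\bigr).
\]
Put $J=\bigcup_{Y\in\cY'}J(Y)$. By \eqref{eq:loss}, the function in \eqref{eq:exchange} equals
\[
 \sum_{j\in J}\bigl(\ind{Q_j\cap M}-\ind{P_j\cap M}\bigr)+\sum_{j\notin J}\bigl(\ind{Q_j^-}-\ind{P_j^-}\bigr).
\]
This belongs to $\cC(U^-)$ by Lemma~\ref{lem:closed}(i).
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

The restriction of a tame order to an induced subgraph is tame. A tame order of $G$ also gives a tame order of any blowup: list the substituted cliques one after another in the given order. Indeed, neither $P_4$ nor the long bull has two vertices with the same closed neighborhood, so an induced copy of either graph uses at most one vertex from each clique. By Lemma~\ref{lem:unused}, it therefore suffices to prove the following statement.

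\begin{proposition}\label{prop:unused}
If $G$ has a tame order and $k>\chi(G)$, then every component of $R_k(G)$ contains a coloring that leaves some color unused.
\end{proposition}

\begin{proof}
Fix a coloring $\beta$ of $G$ with colors from $\{1,\dots,k-1\}$. Add an auxiliary vertex $v_0$ that is adjacent to, and smaller than, all vertices of $G$. It lies in no induced $P_4$ or long bull, so the order remains tame. The notation of Sections~\ref{sec:prelim} and~\ref{sec:exchange} refers to the enlarged graph. The vertex $v_0$ is never colored.

Let $\alpha$ be a $k$-coloring of $G$. We scan the vertices of $G$ in decreasing order. On reaching a vertex $y$, we write $U=U_y$, and for $1\le i\le k$ we put
\begin{align*}
 A_i&=\{u\in U:\ u\text{ has no neighbor $v>y$ with }\alpha(v)=i\},\\
 W_i&=\{u\in U:\ u\text{ has no neighbor $v>y$ with }\beta(v)=i\}.
\end{align*}
Each of these sets is an intersection of $U$ with sets of the form $M(v)$, so it is closed. Note that $y\in A_{\alpha(y)}$ and $y\in W_{\beta(y)}$ when $y\neq v_0$.

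We also keep a list of open \emph{requests}, initially empty. A request is a triple $(x,j,B)$, where $x$ is a vertex that has been scanned, $j$ is a color, and $B$ is a closed set. We maintain the following invariant on reaching each vertex $y$, including $v_0$:
\begin{equation}\label{eq:inv}
 F=\sum_{i=1}^k\ind{A_i}-\sum_{i=1}^k\ind{W_i}
 +\sum_{(x,j,B)\text{ open}}\bigl(\ind U-\ind{B\cap U}\bigr)\in\cC(U).
\end{equation}
At the largest vertex we have $A_i=W_i=U$ for all $i$, so $F=0$.

\medskip
\textbf{Step 1: Scanning a vertex.}

Suppose that we have reached $y\ne v_0$ and that \eqref{eq:inv} holds. Put $M=M(y)$. We say that $y$ \emph{meets} an open request $(x,j,B)$ if
\begin{equation}\label{eq:meet}
 y\in A_j\qquad\text{and}\qquad B\cap U=A_j\cup M .
\end{equation}
A color $j$ is \emph{reserved} if $y$ meets some open request with color $j$.

Let $\cX$ consist of $A_1,\dots,A_k$ and one copy of $U$ for each open request. Let $\cY$ consist of $W_1,\dots,W_k$ and the set $B\cap U$ of each open request. For each reserved color $j$, choose one request with color $j$ that $y$ meets, and let $\pi_0$ send its set $B\cap U$ to $A_j$. By \eqref{eq:inv} and \eqref{eq:meet}, Lemma~\ref{lem:exchange} applies and gives an injection $\pi$. We make these choices by a fixed rule, so that they depend only on the colors $\alpha(v)$ with $v>y$.

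If $\pi(W_{\beta(y)})$ is one of the members $A_t$, we call the color $t$ \emph{preferred}. As $\pi$ is injective, a preferred color is not reserved. Define the \emph{rank} of a color $i$ at $y$ by
\[
 \rho_y(i)=\begin{cases}0,&\text{if $i$ is preferred},\\2,&\text{if $i$ is reserved},\\1,&\text{otherwise}.\end{cases}
\]
Only now do we read the color $c=\alpha(y)$. We update the requests as follows.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Delete all open requests with color $c$ that $y$ meets. Let $q$ be their number, and let $\cY'$ consist of $W_{\beta(y)}$ and the $q$ sets $B\cap U$ of these requests. By \eqref{eq:meet}, $\cY'\subseteq\cY_y$.
\item For every $Y\in\cY'$ such that $\pi(Y)$ is a member $A_t$ with $t\ne c$, open the request $(y,\,t,\,A_t^-\cup M)$. Its set is closed by Lemma~\ref{lem:closed}(ii).
\end{enumerate}

Every request opened in (b) satisfies
\begin{equation}\label{eq:better}
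 y\in A_t\qquad\text{and}\qquad\rho_y(t)<\rho_y(c).
\end{equation}
The first assertion holds because $\pi$ takes values in $\cX_y$. If $c$ is not reserved, then $q=0$, so $t$ is preferred and $c$ is not. If $c$ is reserved, then it has rank $2$, and we claim that $t$ is not reserved. Otherwise $A_t$ would be the image of the set of a request with color $t$, and that member of $\cY$ is not in $\cY'$. This proves \eqref{eq:better}.

\medskip
\textbf{Step 2: The invariant is preserved.}

Let $F'$ be the function in \eqref{eq:inv} at the next vertex. The sets $A_c$ and $W_{\beta(y)}$ are replaced by their intersections with $M$, and all other sets just lose the vertex $y$. If a closed set $X$ satisfies $M\cup\{y\}\subseteq X\subseteq U$, then $\ind{U^-}-\ind{X^-}=\lambda(U)-\lambda(X)$ by \eqref{eq:loss}. This applies to the sets of the deleted requests. Likewise, a new request with color $t$ contributes $\lambda(U)-\lambda(A_t)$. Hence
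\[
 F'=F^-+\lambda(W_{\beta(y)})-\lambda(A_c)
 -\sum_{\text{deleted}}\bigl(\lambda(U)-\lambda(B\cap U)\bigr)
 +\sum_{\text{opened}}\bigl(\lambda(U)-\lambda(A_t)\bigr).
\]
Let $F^*\in\cC(U^-)$ be the function in \eqref{eq:exchange} for the family $\cY'$. Then
\[
 F'-F^*=-\lambda(A_c)-q\,\lambda(U)+\sum_{Y\in\cY'}\lambda(\pi(Y))
 +\sum_{\text{opened}}\bigl(\lambda(U)-\lambda(A_t)\bigr).
\]
Consider one of the $q+1$ members $Y$ of $\cY'$. If $\pi(Y)$ is the member $A_c$, then $Y$ contributes $\lambda(A_c)$ to the last two sums. In every other case it contributes $\lambda(U)$, because $\pi(Y)$ is either a copy of $U$ or a member $A_t$ for which a request was opened.

Therefore $F'-F^*=0$ if $A_c\in\pi(\cY')$. If $A_c\notin\pi(\cY')$, then $c$ is not reserved, by the choice of $\pi_0$. In this case $q=0$, and
\[
 F'-F^*=\lambda(U)-\lambda(A_c)=\ind{U^-}-\ind{A_c^-\cup M}\in\cC(U^-).
\]
In both cases $F'\in\cC(U^-)$, as required.

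\medskip
\textbf{Step 3: If $\alpha$ uses all $k$ colors, then some request is never deleted.}

When the scan reaches $v_0$, we have $U=\{v_0\}$. At this point $v_0\in A_i$ if and only if $\alpha$ omits the color $i$, and $v_0\in W_i$ if and only if $\beta$ omits it. Thus every $A_i$ is empty, whereas $v_0\in W_k$. If no request were open, then $F(\{v_0\})$ would be negative, contrary to \eqref{eq:inv}.

\medskip
\textbf{Step 4: If a request $(x,j,B)$ is never deleted, then $x$ has no neighbor of color $j$.}

Throughout this step, colors refer to $\alpha$. Write $A_j^v$ for the set $A_j$ at the time the scan reaches $v$, and put $A=A_j^x$. Then $A$ is closed, its largest vertex is $x$ by \eqref{eq:better}, and
\[
 B=(A\setminus\{x\})\cup M(x).
\]
Since $x\in A$, no neighbor of $x$ that is larger than $x$ has color $j$. Suppose that some smaller neighbor has color $j$, and let $y$ be the largest one. Every vertex $v<x$ of color $j$ satisfies $v\in A_j^v\subseteq A\cap U_v\subseteq B$. By Lemma~\ref{lem:component},
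\begin{equation}\label{eq:anti}
 \text{no vertex of $B\setminus A$ has a neighbor in the component of $G[A]$ containing $x$ and $y$.}
\end{equation}
Moreover,
\begin{equation}\label{eq:My}
 M(y)\subseteq B .
\end{equation}
Indeed, a vertex of $M(y)$ either lies in $M(x)$ or is adjacent to $x$, and in the latter case it lies in $A$ by \eqref{eq:closed}. We now find the remaining four vertices of a long bull.

\emph{The vertices $a$ and $z$.} The request was not deleted at $y$, so $y$ does not meet it. Since $A_j^y\cup M(y)\subseteq B\cap U_y$, there is a vertex $a\in B\cap U_y$ outside $A_j^y\cup M(y)$. Thus $a<y$ and $a$ is adjacent to $y$. By \eqref{eq:anti}, $a\in A$. As $a\notin A_j^y$, the vertex $a$ has a neighbor $z$ of color $j$ with $y<z<x$. This vertex $z$ is not adjacent to $y$, because they have the same color, and it is not adjacent to $x$, by the choice of $y$. If $a$ were not adjacent to $x$, then $xyaz$ would be an induced path with $a<x$ and $y<z$, contrary to \ref{T1}. So $a$ is adjacent to $x$.

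\emph{The vertex $e$.} Let $w$ be the largest vertex of color $j$ such that $y<w<x$ and $w$ lies in the same component of $G[A\cap U_w]$ as $y$. The path $zay$ shows that $z$ has these properties, so $w$ exists and $z\le w$. Let $T$ be the vertex set of this component of $G[A\cap U_w]$. Then $a,y,z\in T$.

By the maximality of $w$, no vertex $v$ of color $j$ with $w<v<x$ has a neighbor in $T$. Hence $T\subseteq A_j^w$. By \eqref{eq:anti}, every neighbor of $w$ in $B\cap U_w$ lies in $A$, and therefore in $T$. It follows that
\[
 B\cap U_w\subseteq A_j^w\cup M(w).
\]
The request was not deleted at $w$, so this inclusion is strict. Since $A_j^w\subseteq B$, there is a vertex $e\in M(w)\setminus B$. Then $e<x$, $e\notin A$, and $e$ is adjacent to $x$. Lemma~\ref{lem:component}, applied to the closed set $A\cap U_w$, shows that $e$ has no neighbor in $T$. In particular, $e$ is adjacent to none of $a,y,z$. By \eqref{eq:My} we have $e\notin M(y)$, so $y<e$.

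\emph{The vertex $p$.} As $e\notin A$, the vertex $e$ has a neighbor $p>x$ of color $j$. Since $a,y,z,x\in A$, none of these four vertices is adjacent to $p$.

The vertices $a,y,z,e,x,p$ thus induce exactly the edges $ay,ax,xy,az,xe,ep$, and they satisfy $a<y<z<x<p$ and $y<e<x$. This contradicts \ref{T2}.

\medskip
\textbf{Step 5: The potential.}

Associate with $\alpha$ the sequence of ranks $\rho_y(\alpha(y))$, listed in decreasing order of $y\in V(G)$. In a given component of $R_k(G)$, choose $\alpha$ so that this sequence is lexicographically smallest.

Suppose that $\alpha$ uses all $k$ colors. By Steps~3 and~4, there is a request $(x,j,B)$ such that $x$ can be recolored with $j$. Let $\alpha'$ be the resulting coloring. The scans of $\alpha$ and $\alpha'$ are identical until the color of $x$ is read. So their rank sequences agree at all vertices larger than $x$, and the function $\rho_x$ is the same for both. By \eqref{eq:better}, $\rho_x(\alpha'(x))<\rho_x(\alpha(x))$. This contradicts the choice of $\alpha$, and so $\alpha$ leaves a color unused.
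\end{proof}

\section{Proofs of Corollary~\ref{cor:classes} and Theorem~\ref{thm:bull}}\label{sec:cons}

\begin{proof}[\bf Proof of Corollary~\ref{cor:classes}]
By Theorem~\ref{thm:main}, it is enough to exhibit a tame order in each case.

(i) Take a linear extension of a transitive orientation of $\overline G$. Whenever $u<v<w$ and $uw\in E(G)$, the vertex $v$ is adjacent to $u$ or to $w$. Suppose that an induced path $u_0u_1u_2u_3$ violates \ref{T1}. Then $u_2<u_0<u_3$ or $u_1<u_3<u_0$, and both possibilities contradict this property. A violation of \ref{T2} contradicts it through the triple $y<z<x$.

(ii) Jamison and Olariu~\cite{JO} proved that every HHD-free graph has a semi-perfect elimination order. This is an order in which the smallest vertex of an induced $P_4$ is never one of its two inner vertices. In a violation of \ref{T1}, the smallest vertex is $u_1$ or $u_2$. In a violation of \ref{T2}, the vertex $a$ is the smallest vertex of the induced path $zaxe$. So neither can occur.

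(iii) Any perfect order of $\overline G$ is tame. For the last assertion, note that the long bull contains an induced bull and an induced $P_5$.
\end{proof}

For Theorem~\ref{thm:bull} we need a result conjectured by Chv\'atal. It was proved by Hayward~\cite{Hay}, who completed work of de Figueiredo, Maffray and Porto~\cite{FMP}.

\begin{theorem}[\cite{FMP,Hay}]\label{thm:hayward}
If a bull-free graph has no odd hole and its complement has no long hole, then it is perfectly orderable.
\end{theorem}

\begin{proof}[\bf Proof of Theorem~\ref{thm:bull}]
The implication (i)$\Rightarrow$(ii) is Theorem~\ref{thm:HMZ}, and (iv)$\Rightarrow$(i) is Corollary~\ref{cor:classes}(iii).

For (ii)$\Rightarrow$(iii), suppose that $G$ has a long hole, of length $N$ say. As $G$ is perfect, $N$ is even and $N\ge6$. By (ii), the hole has a weighting that gives weight $1$ to each of its maximal independent sets. Averaging over all rotations, we may take this weighting to be constant. But $C_N$ has maximal independent sets of the two different sizes $\lceil N/3\rceil$ and $N/2$, a contradiction.

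For (iii)$\Rightarrow$(iv), recall that the bull is self-complementary and that $\overline G$ is perfect~\cite{Lov}. Thus $\overline G$ is bull-free and has no odd hole, and Theorem~\ref{thm:hayward} applies to it.

Finally, bipartite graphs are bull-free and perfect, and a bipartite graph is by definition chordal bipartite if it has no long hole.
\end{proof}

\section{Proof of Theorem~\ref{thm:meyniel}}\label{sec:meyniel}

A clique is \emph{strong} if it meets every maximal independent set. Let $\mathcal M$ be the hereditary class of perfect graphs $G$ such that, in every induced subgraph of $G$, each vertex belongs to a strong clique.

Meyniel graphs are perfect~\cite{Mey}. Ho\`ang~\cite{Hoa} proved that in a Meyniel graph every vertex lies in an independent set that meets all maximal cliques. Hence the complement of a Meyniel graph belongs to $\mathcal M$. The class $\mathcal M$ is also closed under blowups. Indeed, blowups preserve perfection~\cite{Lov}, and the union of the cliques substituted for the vertices of a strong clique is again strong.

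For graphs in $\mathcal M$, a vertex can be inserted into a coloring without any spare color.

\begin{lemma}\label{lem:insert}
Let $G\in\mathcal M$, let $t\in V(G)$, and let $k\ge\chi(G)$. Then every component of $R_k(G-t)$ contains a coloring that extends to a $k$-coloring of $G$.
\end{lemma}

\begin{proof}
We use induction on $|V(G)|$. Fix a $k$-coloring of $G-t$, and let $T$ be the union of all cliques of size $k$ in $G-t$. Choose a strong clique $K$ of $G[T\cup\{t\}]$ containing $t$. As $|K|\le k$, some color $i$ does not occur on $K\setminus\{t\}$. Let $C$ be the class of color $i$.

Every clique of size $k$ in $G-t$ meets $C$, so $C\cap T$ is a maximal independent set of $G[T]$. If $t$ had a neighbor in $C\cap T$, then this set would also be maximal in $G[T\cup\{t\}]$. This is impossible, because it is disjoint from $K$. Hence $I=C\setminus N_G(t)$ contains $C\cap T$ and meets every clique of size $k$ in $G-t$. By perfection,
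\[
 \chi(G-t-I)\le k-1 .
\]

Let $x_1,\dots,x_r$ be the neighbors of $t$ in $C$. For $s=1,\dots,r$ in turn, apply the induction hypothesis to the graph
\[
 G_s=G-t-I-\{x_{s+1},\dots,x_r\},
\]
the vertex $x_s$, and the $k-1$ colors other than $i$. It lets us recolor $G_s-x_s$ and then give $x_s$ a color other than $i$. These steps are valid in $G-t$, since all vertices of $G-t$ outside $G_s-x_s$ have color $i$ while they are performed. At the end no neighbor of $t$ has color $i$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:meyniel}]
Let $G\in\mathcal M$ and $k>\chi(G)$, and take any $k$-coloring of $G$. Suppose that its class $C$ of color $k$ contains a vertex $t$. Apply Lemma~\ref{lem:insert} to $G-(C\setminus\{t\})$ and $t$, using the colors $1,\dots,k-1$. This removes $t$ from $C$ and adds no vertex to $C$. By repeating the argument we reach a coloring that omits the color $k$. Lemma~\ref{lem:unused} now shows that every graph in $\mathcal M$ is recolorable.
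\end{proof}

\section{Conclusion}\label{sec:concl}

We have shown that the necessary condition of Huang, Ma and Zhang is sufficient for bull-free perfect graphs. We have also shown that all blowups are recolorable for graphs with a tame order and for complements of Meyniel graphs. This does not solve Problem~\ref{prob} in general, and we know of no graph for which the converse of Theorem~\ref{thm:HMZ} fails.

Condition~\ref{T2} enters the proof only in Step~4 of Proposition~\ref{prop:unused}, where it guarantees that a surviving request can be carried out in a single move. We do not know whether it can be dropped.

\begin{question}
Is the complement of every perfectly orderable graph recolorable? More generally, is the complement of every strongly perfect graph recolorable?
\end{question}

Finally, our potential is lexicographic, so it gives no polynomial bound on the length of the recoloring sequences. It would be interesting to decide whether $R_k(G)$ has polynomial diameter for all graphs $G$ with a tame order and all $k>\chi(G)$.

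\end{document}
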